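# Hard Legendrian unknots from the belt trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen, Christian and Wu proved that the Legendrian unknot of maximal Thurston–Bennequin invariant has smoothly hard fronts. They showed that the least writhe of such a front is between 2 and 3 on the plane, and between 2 and 4 on the sphere. We give a short elementary proof, using one construction for both surfaces. It shows that both minima equal 2.

## 1. Introduction

We regard a Legendrian front as a knot diagram by rounding its cusps. At each crossing the strand of smaller slope is in front. A crossing is positive exactly when its strands both point left or both point right.

A *max-tb unknot front* is a front of a topologically trivial knot with
$$\mathrm{tb}=\text{writhe}-\tfrac12\,\#\text{cusps}=-1 .$$
By Eliashberg and Fraser [EF], all such fronts represent the same Legendrian knot.

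An unknot diagram is *weakly hard* if every sequence of smooth Reidemeister moves that trivializes it contains a move that increases the number of crossings. It is *strongly hard* if every such sequence passes through a diagram with more crossings than the original. Both notions make sense on $\mathbb R^2$ and on $S^2$. Of these four conditions, strong hardness on $S^2$ is the strongest and weak hardness on $\mathbb R^2$ is the weakest. Let $\mathrm{minwr}_{\mathbb R^2}$ and $\mathrm{minwr}_{S^2}$ be the least writhes of hard max-tb unknot fronts.

**Previous work.** The main theorem of Breen, Christian and Wu [BCW, Theorem 1.11] says that hard max-tb unknot fronts exist on both surfaces, and that
$$2\le \mathrm{minwr}_{\mathbb R^2}\le 3,\qquad 2\le \mathrm{minwr}_{S^2}\le 4 .$$
Their upper bounds come from two ways of assembling building blocks, whose Reidemeister III moves are exhausted in pictures. Their lower bound uses the invariance of normal rulings and a case analysis of clasps. They conjecture that the upper bounds are sharp, and they ask whether a prime example exists [BCW, Conjecture 1.12 and Question 1.16]. An analogue for grid diagrams is studied in [CRS]. I know of no other proof of their theorem.

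**Theorem.**

1. *There are infinitely many max-tb unknot fronts of writhe 2 that are strongly hard on the sphere.*
2. *No max-tb unknot front of writhe at most 1 is weakly hard on the plane.*

*Hence $\mathrm{minwr}_{\mathbb R^2}=\mathrm{minwr}_{S^2}=2$, for both weak and strong hardness.*

**What is new.** The theorem contains that of [BCW] and disproves their conjecture. The examples are also prime. The proof is simpler in two ways.

* One front serves for both surfaces. Its only Reidemeister III moves slide a half-twist along a band, so no search through diagrams is needed.
* The lower bound uses only the Kauffman bracket. Neither part needs normal rulings or any other theorem of contact topology.

**Sources of ideas.** Building fronts from three interwoven eyes joined at two crossings is proposed in [BCW, §4.2]. The added ingredient is the belt trick, that is, the classical relation in the braid group of the sphere [FV]. Compare the flip move on plats in [S]. Section 4 follows the continued-fraction view of four-cusp fronts used by Ng [N].

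Throughout, strands are numbered from the bottom, and $\sigma_i$ denotes a front crossing of strands $i$ and $i+1$.

## 2. The example

An *eye* is a front with two cusps and no crossings. Draw two long eyes, one above the other. Away from the cusps they consist of horizontal lines $L_1,L_2$ and $L_3,L_4$. These lines bound strips $S_0,\dots,S_4$, where $L_i$ separates $S_{i-1}$ from $S_i$. Thus $S_1$ and $S_3$ are the interiors of the eyes.

Let $\gamma$ be a zigzag that runs from left to right and starts and ends in $S_2$. Its successive maxima and minima lie in the strips numbered
$$3,2,4,1,4,0,1,0,2,0,4,3,4,0,1,0,4,2,4,3,4,0,3,0,2,1. \tag{1}$$

```
L4  ....../\..../\............/\/\......../\../\/\................
L3  .../\/..\../..\........../....\....../..\/....\..../\......*..
L2  ..*......\/....\..../\../......\..../..........\../..\../\/...
L1  ................\/\/..\/........\/\/............\/....\/......
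```

Thicken $\gamma$ to a third, very thin eye, which we call the *band*. Join the band by one crossing to $L_2$ at its left end, and by one crossing to $L_3$ at its right end. These two *joining crossings* are starred in the figure. Call the resulting front $F$.

In symbols, $F$ is the word $\sigma_2W\sigma_4$ on six strands, closed at each end by cusps joining strands 1–2, 3–4 and 5–6. To obtain the pure braid $W$, write $\sigma_{i+1}\sigma_i$ each time $\gamma$ rises across $L_i$, and $\sigma_i\sigma_{i+1}$ each time it falls across $L_i$.

The proof uses only two features of the list (1): the way it begins and ends, and the cancellation in (2) below.

**Lemma 1.** *$F$ is a max-tb unknot front of writhe 2.*

*Proof.* View $S^3$ as $I\times S^2$ with a ball attached at each end. Put the braid $W$ in $I\times S^2$ and the two ends of $F$ in the balls. Then $L_i=I\times\{q_i\}$, and the core of the band is the graph of a loop in $S^2\setminus\{q_1,\dots,q_4\}$.

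The core passes behind $L_i$ when rising and in front of it when falling. So the homotopy class of the loop is found by writing a meridian $x_i$, based in front of the lines, for each rise across $L_i$. A loop around all four points is trivial on the sphere. Hence $x_1x_2x_3x_4$ and its cyclic rotations are trivial.

Abbreviate $x_i$ to $i$. The rises of $\gamma$ spell
$$3\cdot34\cdot234\cdot1\cdot12\cdot1234\cdot4\cdot1\cdot1234\cdot34\cdot4\cdot123\cdot12\cdot2,$$
which we regroup as
$$3\,\bigl(34\,(2341)\,12\bigr)\,(1234)\,41\,(1234)\,\bigl(34\,(4123)\,12\bigr)\,2. \tag{2}$$
The brackets cancel from the inside out. What remains is $3412$, which is trivial too.

The graphs of the loops in a based null-homotopy form an isotopy that straightens the core, fixes its ends and avoids the $L_i$. This isotopy carries the thin band to a straight band with some number $k$ of full twists. So $F$ has the smooth type of the plat closure of $\sigma_2\sigma_3^{2k}\sigma_4$. This is the unknot, since Reidemeister I moves remove $\sigma_2$ and $\sigma_4$, and then the twists.

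Following the knot, we find that at either end of $W$ the strands $1,\dots,6$ point $\rightarrow,\leftarrow,\leftarrow,\rightarrow,\rightarrow,\leftarrow$. So both joining crossings are positive. The two edges of the band point in opposite directions, so the crossings of $W$ cancel in pairs. Thus the writhe is 2, and $\mathrm{tb}=2-3=-1$. ∎

## 3. The example is hard

At a crossing, rotate the over-strand counterclockwise onto the under-strand. The two corners swept out are *A-corners*, and the other two are *B-corners*. In a front, the A-corners are the left and right ones.

A decreasing Reidemeister I move needs a monogon face. A decreasing II move needs a bigon face, and a III move needs a triangular face. In the last two cases the face has an edge that is over at both ends, so it has corners of both types.

**Lemma 2.** *$F$ is strongly hard on the sphere.*

*Proof.* Smoothly, the joining crossings are half-twists in the band. Each has its B-corners inside the band and its A-corners outside. Removing them leaves a diagram $D_0$, in which a flat band joins the two large eyes, with one foot on $L_2$ and one on $L_3$.

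Let $\mathcal C$ be the set of diagrams obtained from $D_0$ by inserting two half-twists of this handedness *anywhere* along the band. Then $F\in\mathcal C$. It suffices to show that no member of $\mathcal C$ admits a decreasing move, and that III moves preserve $\mathcal C$. Any trivializing sequence must then leave $\mathcal C$ by passing to a diagram with more crossings than $F$.

Delete from $S^2$ the curves of the two large eyes and the filled-in flat band. Call the remaining regions *cells*. Only corners at crossings are counted below.

**Claim.** *Every cell is a bigon with two A-corners, or has at least four corners.*

The lines $L_i$ cut the band into three kinds of pieces: two *end pieces*, which span $S_2$; *passes*, which cross a strip from one side to the other; and *turns*, which return to the line they came from.

A turn cuts off a bigon whose corners are left and right corners, hence A-corners. It also gives two corners to the cell on its other side. The outer cell therefore gets at least four corners from the turns in $S_0$ and $S_4$.

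Every remaining cell lies in $S_1$, $S_2$ or $S_3$. It lies either between two consecutive passes, or between a pass and a cusp or end piece. A pass gives two corners to the cell on each side, which settles the first case.

For the second case, note that (1) begins with $3,2,4,1$ and ends with $3,0,2,1$. So in each of $S_1,S_2,S_3$ there is a turn before the first pass and a turn after the last pass. This turn supplies two more corners, proving the claim.

Now let $D\in\mathcal C$. Each face of $D$ either contains a cell or lies inside the band.

A face containing a cell keeps that cell's corners. A bigon cell can gain only outer corners of half-twists, which are A-corners. So such a face has either at least four corners, or two or three corners all of type A. It supports no decreasing move and no III move.

A face inside the band is a rectangle, a bigon between the two half-twists, or a triangle between a half-twist and some $L_i$. The bigon has two B-corners, so only the triangle can support a move. That III move slides the half-twist across $L_i$, and the result is again in $\mathcal C$. ∎

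*Proof of Theorem (1).* Lemmas 1 and 2 give one example. Now replace $\gamma$ by $n$ consecutive copies of itself. This raises the trivial word (2) to the $n$th power, and it does not change how (1) begins or ends. So both proofs apply unchanged, giving an example with $112n+2$ crossings for every $n\ge1$. ∎

## 4. The lower bound

The Kauffman bracket $\langle G\rangle$ of a front $G$ is a sum over all ways of smoothing its crossings. A horizontal smoothing has weight $A$, the other smoothing has weight $A^{-1}$, and each circle after the first has weight $\delta=-A^2-A^{-2}$.

Put $\kappa=-A^3$. The bracket is invariant under II and III moves, and an unknot diagram of writhe $m$ has bracket $\kappa^m$ [K].

**Lemma 3.** *Let $G$ be a front of a knot or link whose cusps, from left to right, are two left cusps and then two right cusps. Suppose $\langle G\rangle=\kappa^m$. Then $m\le1$. If $m=1$, decreasing planar II moves reduce $G$ to a diagram with one crossing.*

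*Proof.* We use induction on the number of crossings. If there is a crossing where $G$ has only two strands, then there is a negative kink at an outermost cusp. Deleting it gives a smaller front with bracket $\kappa^{m+1}$, so $m\le0$.

Otherwise write $G=\lambda w\rho$. Here $w$ is a word in letters $a$ and $b$, where $b=\sigma_2$ and each $a$ stands for either $\sigma_1$ or $\sigma_3$. Each of the ends $\lambda,\rho$ is either $\alpha$ (cusps joining 1–2 and 3–4) or $\beta$ (cusps joining 1–4 and 2–3). Let a bar denote the exchange $a\leftrightarrow b$, $\alpha\leftrightarrow\beta$.

Smoothing one crossing gives the following rules for computing the bracket, whichever crossing $a$ stands for:
$$\alpha a=\kappa^{-1}\alpha,\qquad \beta b=\kappa^{-1}\beta,\qquad \alpha b=A\alpha+A^{-1}\beta,\qquad \beta a=A\beta+A^{-1}\alpha. \tag{3}$$
Pulling a cusp back across a strand is a decreasing planar II move:
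$$\alpha ba\to\beta,\qquad \beta ab\to\alpha. \tag{4}$$
The same rules hold, read backwards, at the right end.

By (3) and (4), each of $aba$ and $bab$ sends $\alpha$ to $\kappa^{-1}\beta$ and $\beta$ to $\kappa^{-1}\alpha$. Since (3) is symmetric under the bar, every word $u$ satisfies
$$\lambda u\,aba=\lambda u\,bab=\kappa^{-1}\,\bar\lambda\bar u. \tag{5}$$

If (5) applies to $G$, or if one of the first two rules in (3) applies at either end, we again get a smaller front with bracket $\kappa^{m+1}$. Then $m\le0$. If (4) applies at either end, we make that move and use induction. So assume that none of these applies.

If $w$ is empty, the bracket is $1$ or $\delta$, so $m=0$. If $w$ has one letter, then $G$ is $\alpha b\alpha$ or $\beta a\beta$, which has one crossing and $m=1$.

In the remaining case, the maximal runs of equal letters in $w$ have lengths $k_1,\dots,k_r\ge2$. We show that this is impossible.

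Set $A=e^{i\pi/4}$, so that $\delta=0$ and $\kappa^{-1}=A$. By (3), up to the unit factor $A^k$, a run $b^k$ sends $p\alpha+q\beta$ to $p\alpha+(q-ikp)\beta$. A run $a^k$ acts symmetrically. So the coefficient changed by the $j$th run becomes
$$c_j=c_{j-2}-ik_jc_{j-1},\qquad\text{where } c_{-1}=0,\ c_0=1 .$$
Inductively, $|c_j|\ge2|c_{j-1}|-|c_{j-2}|>|c_{j-1}|$.

The front ends in $b\alpha$ or $a\beta$. Two equal ends close up with bracket $\delta=0$, and two different ends close up with bracket $1$. Hence $|\langle G\rangle|=|c_r|>1$, contradicting $|\kappa^m|=1$. ∎

*Proof of Theorem (2).* A max-tb unknot front of writhe at most 1 has either two cusps and writhe 0, or four cusps and writhe 1.

With two cusps, every crossing is negative, so there are no crossings. With four cusps, connectedness puts both left cusps before both right cusps, and the bracket is $\kappa$. Lemma 3 reduces the front to one crossing by decreasing moves. A planar I move removes that crossing. ∎

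This completes the proof of the theorem.

## 5. The examples are prime

A diagram is *prime* if no circle meeting it transversally in two points has crossings on both sides. Each of our examples is a union of three closed curves: the two large eyes and the thin eye, which touch at the joining crossings. A circle meeting the diagram in two points meets each of these curves an even number of times, so it meets only one of them.

If the circle misses the thin eye, all crossings lie on one side, because they all lie on the thin eye. Otherwise it misses both large eyes. These are connected by more than two disjoint edges of the diagram, so they lie on the same side. Every crossing lies on a large eye, so again all crossings lie on one side. This answers [BCW, Question 1.16].
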